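\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\def\ot{\otimes}
\def\va{\varepsilon}
\def\v{\varphi}
\def\l{\lambda}
\def\G{\Gamma}
\begin{document}
\title{Factorizable Hopf algebras without simple projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, a factorizable Hopf or quasi-Hopf algebra is known to have a simple projective module if it is pivotal or has odd dimension. We show that this fails in general, even for Drinfeld doubles of ordinary Hopf algebras. For every multiple $N$ of $4$ we construct a pointed Hopf algebra of dimension $8N^2$ whose double has no simple projective module. The smallest example has dimension $128$, and we prove that this is minimal among bosonizations of quantum linear spaces.
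\end{abstract}

\section{Introduction}
Factorizable Hopf algebras were introduced by Reshetikhin and Semenov-Tian-Shansky \cite{rs}. The basic example is the Drinfeld double $D(H)$ of a finite dimensional Hopf algebra $H$. Bulacu and Torrecillas \cite{bt} extended the notion to quasi-Hopf algebras. They proved that $D(H)$ is still factorizable in this setting, and that every finite dimensional factorizable quasi-Hopf algebra is unimodular.

In characteristic zero, factorizability tends to force a second property: the existence of a module which is both simple and projective, like the Steinberg module of a small quantum group. Cohen and Westreich \cite[Corollary 3.6]{cw} proved this for factorizable ribbon Hopf algebras. Gainutdinov and Runkel \cite[Theorem 1.2]{gr} proved it for factorizable pivotal finite tensor categories. Recently Etingof, Gelaki, Nikshych and Ostrik \cite[Theorem B]{egno} removed the pivotal hypothesis when the Frobenius--Perron dimension has odd norm. In particular, $D(H)$ has a simple projective module whenever $\dim H$ is odd.

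Simple projective objects of Drinfeld centers are the main tool in the proofs that finite tensor categories of dimension $p$ or $pq$ are semisimple \cite{egno,en}. It is therefore natural to ask whether every Drinfeld double has one. We show that the answer is negative.

\medskip
\noindent{\bf Main Theorem.} {\it Let $k$ be algebraically closed of characteristic zero. For every positive multiple $N$ of $4$ there is a pointed Hopf algebra $H_N$ over $k$, of dimension $8N^2$, such that no simple $D(H_N)$-module is projective. Among bosonizations of quantum linear spaces, $128=\dim H_4$ is the least dimension in which this happens.}
\medskip

Thus the hypotheses in \cite{cw,gr,egno} cannot simply be dropped. This is a counterexample of limited scope. It settles the existence question, but it falls short of the larger open problems in the area. In particular, it says nothing about whether Hopf algebras of square-free dimension are semisimple.

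The closest earlier work is the following. Halbig and Kr\"ahmer \cite{hk} constructed Hopf algebras with two skew-primitive generators which have no pair in involution. Such a pair is what makes the double pivotal. Its absence is not enough for our purpose, since we will see that quantum linear spaces with two generators always give a simple projective module. Outside ordinary Hopf algebras, the absence of a Steinberg module was observed for certain quasi-Hopf analogues of $u_q(\mathfrak{sl}_2)$ at roots of unity of even order \cite{lvz}.

In Section 3 we describe the simple projective modules over the double of a quantum linear space. This description is essentially known, see \cite{kr,vay}, and we prove it in full so that the paper is self-contained. In Section 4 we relate it to pairs in involution and find two general situations in which a simple projective module exists. Finally, in Section 5 we construct the examples, prove their minimality, and show that the failure can be made arbitrarily large.

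\section{Preliminaries}
We work over an algebraically closed field $k$ of characteristic zero. All Hopf algebras, modules and comodules are finite dimensional. We write $\Delta(h)=h_1\ot h_2$.

\subsection{Yetter--Drinfeld modules}
A Yetter--Drinfeld module over a Hopf algebra $H$ is a left $H$-module $M$ with a left coaction $\delta(m)=m_{(-1)}\ot m_{(0)}$ such that
\begin{equation}\label{yd}
\delta(h m)=h_1m_{(-1)}S(h_3)\ot h_2 m_{(0)}.
\end{equation}
These form a rigid tensor category. It is equivalent to the category of $D(H)$-modules, compatibly with restriction to $H$, see \cite{mo}. We identify the two categories and use three standard facts.
\begin{itemize}
\item A projective $D(H)$-module is projective over $H$, because $D(H)$ is free over $H$.
\item The tensor product of a projective $D(H)$-module with any $D(H)$-module is projective.
\item The tensor product of any $H$-comodule with an injective $H$-comodule is injective.
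\end{itemize}

\subsection{Quantum linear spaces}
A {\it datum} consists of a finite abelian group $\G$, elements $g_1,\dots,g_\theta\in\G$ and characters $\chi_1,\dots,\chi_\theta\in\widehat\G$. We require that $q_i:=\chi_i(g_i)$ has order $N_i>1$ and that
\begin{equation}\label{ql}
\chi_i(g_j)\chi_j(g_i)=1\qquad(i\neq j).
\end{equation}
Following \cite{as}, the associated Hopf algebra $H$ is generated by $\G$ and $x_1,\dots,x_\theta$, with relations
$$
gx_i=\chi_i(g)x_ig,\qquad x_ix_j=\chi_j(g_i)x_jx_i\quad(i\ne j),\qquad x_i^{N_i}=0.
$$
The elements of $\G$ are group-like, and
$$
\Delta(x_i)=x_i\ot1+g_i\ot x_i,\qquad S(x_i)=-g_i^{-1}x_i.
$$
We call $H$ the bosonization of a quantum linear space. It is pointed with group $\G$. It has the basis $x^ag$, where $g\in\G$ and $x^a=x_1^{a_1}\cdots x_\theta^{a_\theta}$ with $0\le a_i<N_i$. The subalgebra $B$ generated by the $x_i$ is local of dimension $N_1\cdots N_\theta$, and $H$ is free over $B$.

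For a left $H$-comodule $M$ put $M^g=\{m\in M\mid\delta(m)=g\ot m\}$. The socle of $M$ is $\bigoplus_gM^g$. The comodule $H$ is the direct sum of the injective hulls of the comodules $kg$, and right multiplication by $\G$ permutes these hulls up to isomorphism. Hence each of them has dimension $\dim B$.

We write $(n)_q=1+q+\dots+q^{n-1}$, and $\binom nj_q$ for the Gaussian binomial coefficients.

\section{Simple projective modules over the double}
Throughout this section $H$ is the Hopf algebra of a datum. A {\it weight} is a pair $\l=(g,\v)\in\G\times\widehat\G$. We put
\begin{equation}\label{ci}
c_i(\l)=\chi_i(g)\v(g_i).
\end{equation}

\begin{definition}
The weight $\l$ is called regular if $c_i(\l)q_i^{\,l}\neq1$ for all $i$ and all $0\le l\le N_i-2$.
\end{definition}

Equivalently, for each $i$ either $c_i(\l)=q_i$ or $c_i(\l)^{N_i}\ne1$.

Let $M$ be a Yetter--Drinfeld module. Since $\G$ is abelian, (\ref{yd}) shows that $M^g$ is stable under $\G$. We denote by $M^\l$ its $\v$-eigenspace. If $M\neq0$, then $M^\l\ne0$ for some $\l$.

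Let $M(\l)=H\ot_{k\G}k_\v$, with generator $v=1\ot1$ and coaction
$$
\delta(hv)=h_1gS(h_3)\ot h_2v.
$$
This is a Yetter--Drinfeld module with basis $x^av$. By (\ref{yd}), evaluation at $v$ gives a natural isomorphism
\begin{equation}\label{univ}
{\rm Hom}_{D(H)}(M(\l),M)\cong M^\l .
\end{equation}
We will also need the following special case of (\ref{yd}):
\begin{equation}\label{dx}
\delta(x_jm)=x_jm_{(-1)}\ot m_{(0)}+g_jm_{(-1)}\ot x_jm_{(0)}
-g_jm_{(-1)}g_j^{-1}x_j\ot g_jm_{(0)}.
\end{equation}

\begin{lemma}\label{nonreg}
If $\l$ is not regular, then $M(\l)$ is not simple.
\end{lemma}
\begin{proof}
Fix $i$ and write $x=x_i$, $q=q_i$, $c=c_i(\l)$. We claim that
\begin{equation}\label{power}
\delta(x^nv)=\sum_{j=0}^n A_{n,j}\,x^jg_i^{\,n-j}g\ot x^{n-j}v,\qquad
A_{n,j}=\binom nj_q\prod_{l=n-j}^{n-1}(1-cq^l).
\end{equation}
This holds for $n=0$. Applying (\ref{dx}) to $m=x^nv$, we find that $\delta(x^{n+1}v)$ has the same form, with coefficients
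$$
q^jA_{n,j}+(1-cq^{2n-j+1})A_{n,j-1}.
$$
Here $A_{n,-1}=A_{n,n+1}=0$. For $j=0$ the coefficient is $1$. For $j\geq1$ it is the product of $\prod_{l=n-j+1}^{n-1}(1-cq^l)$ and
$$
\left(q^j\binom nj_q+\binom n{j-1}_q\right)
-cq^n\left(\binom nj_q+q^{n-j+1}\binom n{j-1}_q\right).
$$
By the two Pascal identities, both brackets equal $\binom{n+1}j_q$. So the coefficient is $A_{n+1,j}$, and (\ref{power}) follows by induction.

If $\l$ is not regular, we can choose $i$ and $1\le n\le N_i-1$ with $cq^{n-1}=1$. Then $A_{n,j}=0$ for $j\ge1$, so $kx^nv$ is a subcomodule. By (\ref{yd}), $Hx^nv=Bx^nv$ is a Yetter--Drinfeld submodule. It is non-zero and does not contain $v$.
\end{proof}

\begin{lemma}\label{reg}
If $\l$ is regular, then the socle of $M(\l)$ as a comodule is $kv$, and $M(\l)$ is a simple projective $D(H)$-module.
\end{lemma}
\begin{proof}
Extend $\chi_i$ to an algebra map $H\to k$ which vanishes on all the $x_j$. Let $\xi_i\in H^*$ take the value $1$ on the basis elements $x_ih$, $h\in\G$, and $0$ on the other basis elements. A check on the basis gives
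$$
\xi_i(hh')=\xi_i(h)\va(h')+\chi_i(h)\xi_i(h')\qquad(h,h'\in H).
$$
Define operators on $M=M(\l)$ by
$$
Y_i(m)=\xi_i(m_{(-1)})m_{(0)},\qquad E_i(m)=\chi_i(m_{(-1)})\,g_im_{(0)}.
$$
Applying $\xi_i$ and $\chi_i$ to the first factor of (\ref{dx}), we obtain
$$
Y_ix_j=\chi_i(g_j)x_jY_i+\delta_{ij}(1-E_i),\qquad
E_ix_j=\chi_i(g_j)\chi_j(g_i)x_jE_i .
$$
Moreover, $Y_iv=0$ and $E_iv=c_i(\l)v$. By (\ref{ql}), $E_i$ commutes with $x_j$ for $j\ne i$. It follows that $Y_i(x^av)=0$ if $a_i=0$. For $a_i>0$ we get
$$
Y_i(x^av)=\Big(\prod_{j<i}\chi_i(g_j)^{a_j}\Big)\,(a_i)_{q_i}\,
\big(1-c_i(\l)q_i^{a_i-1}\big)\,x^{a-e_i}v,
$$
where $e_i$ is the $i$-th standard vector. Since $\l$ is regular, this coefficient is non-zero. Thus the common kernel of the $Y_i$ is $kv$.

The $Y_i$ vanish on the socle of the comodule $M$, so this socle is $kv$. Every non-zero Yetter--Drinfeld submodule therefore contains $v$, and $M$ is simple. Also, $M$ embeds as a comodule in the injective hull of $kg$. Both have dimension $\dim B$, so $M$ is an injective comodule.

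Let $M'$ be the dual of $M$ for which $-\ot M'$ is left adjoint to $-\ot M$. By (\ref{univ}),
$$
{\rm Hom}_{D(H)}(M\ot M',L)\cong{\rm Hom}_{D(H)}(M,L\ot M)\cong(L\ot M)^\l .
$$
A short exact sequence of Yetter--Drinfeld modules, tensored with $M$, becomes a sequence of injective comodules, so it splits as a sequence of comodules. Hence $L\mapsto(L\ot M)^g$ is exact. Taking a $\G$-eigenspace is exact too. Therefore $M\ot M'$ is projective. By rigidity $M$ is a direct summand of $M\ot M'\ot M$, so $M$ is projective.
\end{proof}

\begin{theorem}\label{crit}
The map $\l\mapsto M(\l)$ is a bijection from the regular weights to the isomorphism classes of simple projective $D(H)$-modules.
\end{theorem}
\begin{proof}
By Lemma \ref{reg} the map is well defined. It is injective, because $\l$ can be read off from the socle $kv$.

Let $L$ be simple and projective, and choose $\l$ with $L^\l\ne0$. By (\ref{univ}), $L$ is a quotient of $M(\l)$. Now $L$ is projective over $H$, hence over $B$, and so it is free over the local algebra $B$. Thus $\dim L\ge\dim B=\dim M(\l)$, and $L\cong M(\l)$. By Lemma \ref{nonreg}, $\l$ is regular.
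\end{proof}

\section{Regular weights and pairs in involution}
A {\it pair in involution} for a Hopf algebra consists of a group-like element $g$ and a character $\v$ such that
$$
S^2(h)=\v(h_1)\,gh_2g^{-1}\,\v(S(h_3))\qquad\mbox{for all }h.
$$
We call a datum {\it reduced} if $g_i^{N_i}=1$ and $\chi_i^{N_i}=1$ for all $i$. For reduced data, the existence of such a pair is both sufficient and necessary for the existence of a simple projective module.

\begin{proposition}\label{pair}
Let $H$ be the Hopf algebra of a datum, and consider the following conditions.
\begin{itemize}
\item[1)] $H$ has a pair in involution.
\item[2)] There is a weight $\l$ with $c_i(\l)=q_i$ for all $i$.
\item[3)] Whenever $\prod_ig_i^{n_i}=1$ and $\prod_i\chi_i^{n_i}=1$ with $n_i\in\mathbb Z$, we have $\prod_iq_i^{n_i}=1$.
\item[4)] $D(H)$ has a simple projective module.
\end{itemize}
Then 1), 2) and 3) are equivalent, and they imply 4). If the datum is reduced, all four are equivalent.
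\end{proposition}
\begin{proof}
The characters of $H$ vanish on the $x_i$, so a candidate pair $(g,\v)$ is just a weight $\l$. Both sides of the defining identity are algebra maps which fix $\G$. On $x_i$ they give $q_i^{-1}x_i$ and $c_i(\l)x_i$. So $\l$ is a pair in involution if and only if $c_i(\l^{-1})=q_i$ for all $i$. This proves $1)\Leftrightarrow2)$.

The pairing $\langle(g,\v),(h,\psi)\rangle=\psi(g)\v(h)$ on $\G\times\widehat\G$ is non-degenerate, and $c_i(\l)=\langle\l,\alpha_i\rangle$ for $\alpha_i=(g_i,\chi_i)$. Characters of a subgroup of a finite abelian group extend to the whole group. Hence 2) holds if and only if $\alpha_i\mapsto q_i$ defines a character of the subgroup generated by the $\alpha_i$. This is condition 3).

A weight as in 2) is regular, so $2)\Rightarrow4)$ by Theorem \ref{crit}. If the datum is reduced, then $c_i(\l)^{N_i}=1$ for all $\l$ and $i$. Every regular weight then satisfies 2), so $4)\Rightarrow2)$.
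\end{proof}

The next result shows where a counterexample has to be sought.

\begin{proposition}\label{exist}
The double $D(H)$ has a simple projective module in each of the following cases:
\begin{itemize}
\item[i)] no $N_i$ is divisible by $4$;
\item[ii)] $\theta\le2$.
\end{itemize}
\end{proposition}
\begin{proof}
i) We verify condition 3) of Proposition \ref{pair}. Suppose that $\prod_ig_i^{n_i}=1$ and $\prod_i\chi_i^{n_i}=1$. Pairing this relation with $\alpha_j$ and using (\ref{ql}) gives $q_j^{2n_j}=1$. Evaluating $\prod_i\chi_i^{n_i}$ at $\prod_ig_i^{n_i}$ gives $\prod_jq_j^{n_j^2}=1$.

If $q_j^{n_j}=-1$, then $N_j$ divides $2n_j$ but not $n_j$. As $4\nmid N_j$, this forces $n_j$ to be odd. Thus $q_j^{n_j^2}=q_j^{n_j}$ for every $j$, and $\prod_jq_j^{n_j}=1$.

ii) For $\theta=0$ every weight is regular, and for $\theta=1$ the weight $(g_1,1)$ is regular. Let $\theta=2$ and put $z=\chi_2(g_1)$. For $\l=(g_1^ag_2^b,\chi_1^c\chi_2^d)$ we have
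$$
c_1(\l)=q_1^{a+c}z^{d-b},\qquad c_2(\l)=q_2^{b+d}z^{a-c}.
$$
If $z^{N_2}\ne1$, then $(g_1,1)$ is regular. If $z^{N_1}\ne1$, then $(g_2,1)$ is regular.

Otherwise we can write $z=q_1^s=q_2^t$. Choose
$$
(u,w)=\begin{cases}(1,0)&\mbox{if $t$ is odd},\\
(1,1)&\mbox{if $s$ and $t$ are even},\\
(0,1)&\mbox{if $s$ is odd and $t$ is even}.\end{cases}
$$
In each case $1-sw\equiv u$ and $1-tu\equiv w$ modulo $2$. So there are integers $a,b,c,d$ with
$$
a-c=u,\qquad a+c=1-sw,\qquad d-b=w,\qquad b+d=1-tu .
$$
Then $c_1(\l)=q_1$ and $c_2(\l)=q_2$, so $\l$ is regular.
\end{proof}

\section{Doubles without simple projective modules}
Let $N$ be a positive multiple of $4$, and let $\zeta$ be a primitive $N$-th root of unity. Take $\G=\langle a\rangle\times\langle b\rangle$, with $a$ of order $2$ and $b$ of order $N$. Put
$$
g_1=a,\qquad g_2=ab^{N/2},\qquad g_3=b,
$$
and define three characters by
$$
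\begin{array}{c|rrr}
&\chi_1&\chi_2&\chi_3\\ \hline
a&-1&-1&1\\
b&1&-1&\zeta
\end{array}
$$
Since $N/2$ is even and $\zeta^{N/2}=-1$, we find
$$
\big(\chi_j(g_i)\big)_{i,j}=
\begin{pmatrix}-1&-1&1\\-1&-1&-1\\1&-1&\zeta\end{pmatrix}.
$$
So (\ref{ql}) holds and $(N_1,N_2,N_3)=(2,2,N)$. We denote by $H_N$ the Hopf algebra of this datum. Its dimension is $2N\cdot4N=8N^2$.

\begin{theorem}\label{main}
The factorizable Hopf algebra $D(H_N)$ has no simple projective module.
\end{theorem}
\begin{proof}
The datum is reduced, since $g_1,g_2,\chi_1,\chi_2$ have order $2$, while $g_3$ and $\chi_3$ have order $N$. From the definitions,
$$
g_1g_2g_3^{N/2}=1,\qquad\chi_1\chi_2\chi_3^{N/2}=1.
$$
On the other hand,
$$
q_1q_2q_3^{N/2}=(-1)^3=-1.
$$
Condition 3) of Proposition \ref{pair} fails, and hence so does condition 4).
\end{proof}

The following proposition completes the proof of the Main Theorem.

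\begin{proposition}
Let $H$ be the Hopf algebra of a datum. If $\dim H<128$, then $D(H)$ has a simple projective module.
\end{proposition}
\begin{proof}
Suppose that it has none. By Proposition \ref{exist}, $\theta\ge3$ and some $N_i$ is divisible by $4$. Every $N_i$ divides the exponent of $\G$, so $|\G|\ge4$ and $\dim B<32$. Hence $\theta=3$ and, after reordering, $(N_1,N_2,N_3)$ is $(2,3,4)$ or $(2,2,4)$.

In the first case $12$ divides $|\G|$, so $\dim H\ge288$, which is excluded.

In the second case $|\G|<8$, so $\G$ is cyclic of order $4$. Then $g_3$ generates $\G$ and $\chi_3$ generates $\widehat\G$. Write $g_1=g_3^s$ and $\chi_1=\chi_3^t$. By (\ref{ql}) we have $t\equiv-s$ modulo $4$, so $q_1=q_3^{-s^2}$. Since $q_1=-1$, this gives $s^2\equiv2$ modulo $4$, which is impossible.
\end{proof}

Finally, the simple modules of a factorizable Hopf algebra can all be arbitrarily far from projective.

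\begin{corollary}
Let $m\ge1$ and $H=H_4^{\ot m}$. Every simple $D(H)$-module occurs at least $2^m$ times as a composition factor of its own projective cover.
\end{corollary}
\begin{proof}
The double $D(H_4)$ is unimodular, and the square of its antipode is inner. It is therefore a symmetric algebra \cite{os}, so the projective cover of a simple module $L$ has socle $L$. By Theorem \ref{main} this cover is not simple. Hence $L$ occurs in it at least twice.

Now $D(H)\cong D(H_4)^{\ot m}$. Since $k$ is algebraically closed, the simple modules of this algebra and their projective covers are the external tensor products of those of the factors. Composition multiplicities multiply, and the result follows.
\end{proof}

\end{document}
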